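\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{settings}[theorem]{Settings}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
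\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Loc}{\operatorname{\mathsf{Loc}}}

\begin{document}

\title[NCCRs of Hibi rings beyond the splitting case]{Non-commutative crepant resolutions of Hibi rings\\ beyond the splitting case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14, 16S38; Secondary 06A11, 14M25, 14F08.}
\keywords{Non-commutative crepant resolutions, Hibi rings, silting reduction, parking functions}

\begin{abstract}
We prove that a Gorenstein Hibi ring has a non-commutative crepant resolution (= NCCR) if its class group has rank at most four, or if its Hasse diagram is a planar graph. In every rank $r\ge3$ we also find a Gorenstein Hibi ring that has an NCCR but no splitting one. The existence results are special cases of a theorem on toric rings whose weights come from a tower of quivers, possibly with oriented cycles.
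\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this paper is the existence of non-commutative crepant resolutions of toric rings. We begin with the definition, which is due to Van den Bergh \cite{VdB1}.

\begin{definition}
Let $R$ be a Gorenstein normal domain. A \emph{non-commutative crepant resolution} (= \emph{NCCR}) of $R$ is an algebra $\End_R(M)$, with $M\neq0$ reflexive, that has finite global dimension and is a maximal Cohen--Macaulay (= MCM) $R$-module. It is \emph{splitting}, or \emph{toric}, if $M$ is a direct sum of modules of rank one.
\end{definition}

Every Gorenstein toric ring is conjectured to have an NCCR \cite[Conjecture~3.7]{VdB2}. This is known in dimension three \cite{Bro,SV3}, for quasi-symmetric weights \cite{SV1}, and for class groups of rank at most one \cite{VdB1,Tom,MS2}. Further families are treated in \cite{HM,Mat,MS1,SV2}, and \cite{SV2} contains a four-dimensional toric ring that has NCCRs, none of which is splitting.

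For Hibi rings, the toric rings attached to finite posets, Higashitani and Nakajima \cite{HiN} settled the case of Segre products of polynomial rings. Nakajima then proved the following.

\begin{theorem}[{see \cite[Theorem~1.4]{Nak}}]\label{thm_Nak}
Every Gorenstein Hibi ring with class group $\ZZ^2$ has a splitting NCCR.
\end{theorem}

Recently, Hanihara and Nakajima \cite{HaN} recovered both results and extended them to a larger family of Hibi rings. They use Calabi--Yau total spaces of sums of anti-nef line bundles over products of projective spaces. The NCCRs of Hibi rings in \cite{HiN,Nak,HaN} are all splitting.

This leaves two questions: do all Gorenstein Hibi rings of the next ranks have NCCRs, and can one continue to expect splitting ones? Our answers are as follows. Here $\calH(\widehat P)$ is the Hasse diagram of the poset $P$ with a minimum and a maximum adjoined.

\begin{theorem}[see Corollary~\ref{cor_Hibi}]\label{intro_A}
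Let $R=\kk[P]$ be a Gorenstein Hibi ring with $\Cl(R)\cong\ZZ^r$. If $r\le4$, or if $r$ is arbitrary and $\calH(\widehat P)$ is planar as an abstract graph, then $R$ has an NCCR.
\end{theorem}

\begin{theorem}[see Theorem~\ref{thm_nosplit}]\label{intro_B}
For every $r\ge3$ there is a Gorenstein Hibi ring with class group $\ZZ^r$ that has an NCCR but no splitting NCCR.
\end{theorem}

Thus rank two is the exact limit for the conclusion of Theorem~\ref{thm_Nak}, and no construction using only modules of rank one can prove Theorem~\ref{intro_A}. We deduce Theorem~\ref{intro_A} from a result on gradings of \emph{network type} (Definition~\ref{def_network}). Roughly, these have a block triangular weight matrix whose diagonal blocks are incidence matrices of quivers.

\begin{theorem}[see Theorem~\ref{main_thm}]\label{intro_C}
Let $S$ be a polynomial ring with a grading of network type whose weights sum to zero. Then the degree zero part of $S$ has an NCCR.
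\end{theorem}

This contains the existence statements for class groups of rank at most one, for the rings of \cite[Theorem~1.5]{HaN}, and for the example of \cite{SV2} (see Example~\ref{ex_network}). It does not settle the conjecture for all Hibi rings, or for all toric rings with class group of rank two.

The idea of the proof is to build a tilting complex on a crepant resolution $\calX$ in several steps. If the quivers have no oriented cycles, a box of line bundles is already tilting, as in \cite{Cra,HaN}. Otherwise we put the line bundles in a suitable order, and prove that each of them has no higher self-extensions \emph{modulo its predecessors}. The silting reduction of Aihara--Iyama \cite{AI} and Iyama--Yang \cite{IY} then yields a silting complex, which is tilting because $\calX$ is Calabi--Yau. Toda and Uehara \cite{TU} used a related induction for the powers of an ample line bundle. Our order comes from a variant of Dhar's burning algorithm \cite{Dha}, and the line bundles that contribute correspond to parking functions in the sense of \cite{PS}. The others are removed by Koszul complexes, as in \cite{SV1}. The new ingredients are Lemma~\ref{lem_cells} and the vanishing result that it implies, Proposition~\ref{prop_vanish}.

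\medskip

Section~\ref{sec_pre} introduces gradings of network type, Hibi rings and the resolution $\calX$. In Section~\ref{sec_main} we first analyze the Hasse diagrams, and then state and prove the main theorem. The local cohomology computations needed there are carried out in Section~\ref{sec_vanish}. Section~\ref{sec_nosplit} proves Theorem~\ref{intro_B}.

\subsection*{Notation and Conventions}
The field $\kk$ is algebraically closed, and $\NN=\{0,1,\dots\}$. Vectors are compared coordinatewise, and $e_v$ denotes a standard basis vector. We write $\thick T$ and $\Loc T$ for the thick and the localizing subcategory generated by $T$. An object $T$ is \emph{presilting} if $\Hom(T,T[j])=0$ for all $j>0$.

\section{Preliminaries}\label{sec_pre}

\subsection{Preliminaries on toric rings}

\begin{settings}\label{set}
The polynomial ring $S=\kk[x_1,\dots,x_n]$ is graded by an abelian group $C$. The \emph{weights} $\beta_i\coloneqq\deg x_i$ generate $C$ and satisfy $\sum_i\beta_i=0$. We put $R\coloneqq S_0$ and $G\coloneqq\Spec\kk[C]$. For $J\subset\{1,\dots,n\}$ we put $\beta_J\coloneqq\sum_{i\in J}\beta_i$, and $x_J$ denotes the sequence $(x_i)_{i\in J}$.
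\end{settings}

The ring $R=S^G$ is a normal toric ring. It is Gorenstein, since its canonical module is generated by $x_1\cdots x_n$. Every Gorenstein toric ring of a full-dimensional cone arises in this way from its Cox ring, with $C=\Cl(R)$ (see \cite[Chapter~5]{CLS}).

\begin{definition}\label{def_network}
The grading is of \emph{network type} if there are a finite set $V$, a partition $V=V_1\sqcup\dots\sqcup V_s$ into non-empty \emph{blocks}, and a homomorphism $C\to\ZZ^V$, $\chi\mapsto(\chi_v)_v$, with finite kernel and cokernel, such that each $\beta_i$ satisfies one of the following conditions $(\mathrm N_0),\dots,(\mathrm N_s)$. We write $\chi^{(m)}$ for the component of $\chi$ in $\ZZ^{V_m}$.
\begin{itemize}
\item[$(\mathrm N_0)$] All coordinates of $\beta_i$ are $\le0$.
\item[$(\mathrm N_m)$] We have $\beta_i^{(m')}\le0$ for $m'<m$ and $\beta_i^{(m')}=0$ for $m'>m$. Moreover, $\beta_i^{(m)}$ equals $a_ie_v$ or $a_i(e_v-e_u)$, where $a_i>0$ and $u\neq v$.
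\end{itemize}
\end{definition}

\begin{example}\label{ex_network}
\begin{enumerate}[\rm(a)]
\item Suppose that each weight is either a positive multiple of some $e_v$ or is $\le0$. Then the grading is of network type, with blocks of size one. This covers all $C$ of rank at most one, and the gradings in \cite[Theorem~1.5]{HaN}.
\item Suppose that each weight is an integer multiple of some $e_v$ or some $e_v-e_u$. Then the grading is of network type, with a single block. This covers the example of \cite{SV2}, whose weights lie on three lines in $\ZZ^2$. It also covers the ring generated by the oriented cycles of any connected quiver in which every vertex has equally many incoming and outgoing arrows.
\end{enumerate}
\end{example}

\begin{notation}\label{not_quiver}
For a grading of network type and $1\le m\le s$, let $Q_m$ be the following quiver. Its vertex set $\widehat V_m$ consists of $V_m$ and a \emph{root} $o$. Its arrows are the indices $i$ that satisfy $(\mathrm N_m)$. The head of $i$ is $h(i)=v$. Its tail is $t(i)=o$ if $\beta_i^{(m)}=a_ie_v$, and $t(i)=u$ otherwise. For $F\subset\widehat V_m$ and $v\in V_m$ we put
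\[
d_F(v)\coloneqq\sum_{t(i)\in F,\ h(i)=v}a_i .
\]
The letter $I$ always denotes a non-empty subset of a single block $V_m$. We put $I^c\coloneqq\widehat V_m{\setminus}I$ and
\[
\In(I)\coloneqq\{i\mid t(i)\in I^c,\ h(i)\in I\},\qquad d(I)\coloneqq\sum_{i\in\In(I)}a_i,\qquad \chi(I)\coloneqq\sum_{v\in I}\chi_v .
\]
\end{notation}

Observe that $\beta_i(I)>0$ if and only if $i\in\In(I)$. The weights generate $C$ and sum to zero, so $\In(I)\neq\emptyset$ for every $I$. Hence every vertex of $Q_m$ can be reached from $o$ by a directed path.

\subsection{Preliminaries on Hibi rings}

We refer to \cite{Hib} and \cite[Section~2]{Nak} for the facts in this subsection. Let $P$ be a finite poset and $\widehat P=P\sqcup\{\hat0,\hat1\}$. We orient the edges of the Hasse diagram $\calH=\calH(\widehat P)$ upwards. Let $S$ have one variable for each edge $e$, with weight the class $\beta_e$ of $e$ in $C=H^1(\calH,\ZZ)$. The \emph{Hibi ring} $\kk[P]$ is $R=S_0$.

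We have $\Cl(R)\cong C\cong\ZZ^r$, where $r$ is the first Betti number of $\calH$. The reflexive modules of rank one are the $S_\chi$, and $\Hom_R(S_\chi,S_{\chi'})=S_{\chi'-\chi}$. The ring $R$ is Gorenstein if and only if all maximal chains of $P$ have equal length. In that case the sum of all edges is the coboundary of the height function, so we are in Settings~\ref{set}.

A basis $(\gamma_v)_{v\in V}$ of $H_1(\calH,\ZZ)$ identifies $C$ with $\ZZ^V$. The $v$-th coordinate of $\beta_e$ is then the coefficient of $e$ in $\gamma_v$.

\subsection{Preliminaries on the crepant resolution}\label{subsec_X}

Assume Settings~\ref{set}, with a grading of network type. A vertex of $Q_m$ is \emph{reachable} at a point of $\Spec S$ if it is the end of a directed path from $o$ whose variables do not vanish at that point. The unreachable vertices of $Q_m$, if there are any, form the largest $I\subset V_m$ for which $x_{\In(I)}$ vanishes at the point. Thus all vertices of all $Q_m$ are reachable precisely on
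\[
U\coloneqq\Spec S{\setminus}Z,\qquad\text{where}\quad Z\coloneqq\bigcup_I\mathrm V(x_{\In(I)}).
\]
We put $\calX\coloneqq[U/G]$. A complex $N$ of graded $S$-modules defines an object $\widetilde N$ of the derived category $\mathrm D(\calX)$ of quasi-coherent sheaves, and we put $\calO(\chi)\coloneqq\widetilde{S(\chi)}$. There is a triangle
\begin{equation}\label{eq_loc}
\RG_Z(N)_\chi\longrightarrow N_\chi\longrightarrow\RHom_\calX(\calO(-\chi),\widetilde N)\longrightarrow .
\end{equation}
The $\calO(\chi)$ are compact generators of $\mathrm D(\calX)$, and $\per\calX$ denotes the thick subcategory that they generate. Let $C^+$ be the set of $\chi\in C$ with all $\chi_v\ge0$.

An \emph{arborescence} of $Q_m$ is a spanning tree directed away from $o$. Let $A$ be a union of arborescences of $Q_1,\dots,Q_m$, one for each quiver. Order $V_1\cup\dots\cup V_m$ by blocks, and within each block so that tails precede heads in $A$. Then the matrix of $(\beta_i)_{i\in A}$ is triangular, with positive diagonal entries and non-positive other entries. Therefore:
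\begin{equation}\label{eq_positive}
\parbox{0.85\textwidth}{every vector in $\QQ^V$ that is positive on $V_1\cup\dots\cup V_m$ and zero elsewhere is a combination of the $\beta_i$, $i\in A$, with positive coefficients.}
\end{equation}

\begin{lemma}\label{lem_X}
\begin{enumerate}[\rm(1)]
\item The $\calO(-\chi)$ with $\chi\in C^+$ generate $\per\calX$ as a thick subcategory.
\item The diagonal of $\calX$ is finite. The map $\calX\to\Spec R$ is an isomorphism over a smooth open subset whose complement has codimension at least two.
\item For $E,E'\in\per\calX$, the $R$-module $\bigoplus_j\Hom(E,E'[j])$ is finitely generated, and
\[
\RHom_\calX(E',E)\cong\RHom_R(\RHom_\calX(E,E'),R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta\in C$ with positive coordinates, and let $A$ run over the unions of arborescences of $Q_1,\dots,Q_s$. By \eqref{eq_positive} there is a monomial $g_A$ with support $A$ whose degree is a positive multiple of $\theta$. We have $U=\bigcup_A\{g_A\neq0\}$. So the Koszul complex on high powers of the $g_A$ is exact on $\calX$, and twisting it gives (1).

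Every monomial of degree $k\theta$ with $k>0$ involves a variable from each $\In(I)$. Hence $U$ is the $\theta$-semistable locus. Its stabilizers are finite, since $(\beta_i)_{i\in A}$ is a basis of $C\otimes\QQ$. By geometric invariant theory, $G$ acts properly on $U$, so the diagonal is finite. The quotient $Y=U/G$ is a toric variety, projective over $\Spec R$ (see \cite[Chapter~14]{CLS}). Let $\pi\colon\calX\to Y$ be the natural map. The functor $\pi_*$ is exact.

The chart $g_A\neq0$ of $\calX$ is the quotient of $\Spec\kk[x_i\mid i\notin A]$ by the finite group scheme dual to $C/\langle\beta_i\mid i\in A\rangle$. The weights $\beta_i$ with $i\notin A$ generate the latter group and sum to zero in it, so they still generate it when one of them is omitted. The action is therefore free in codimension one. It follows that $\pi$ is an isomorphism in codimension one and that each $\pi_*\calO(\chi)$ is an MCM sheaf of rank one. It also follows that $x_1\cdots x_n$ has a simple zero along each toric divisor of $Y$, so $\omega_Y\cong\calO_Y$. Since $Y\to\Spec R$ is proper and birational and $R$ is normal, we obtain (2).

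Finite generation in (3) follows from properness. The natural map $\pi_*(E^\vee)\to\mathrm R\mathcal Hom_Y(\pi_*E,\calO_Y)$ is an isomorphism for $E=\calO(\chi)$ by the previous paragraph, hence for all $E\in\per\calX$. Grothendieck duality for $Y\to\Spec R$ now gives the formula.
\end{proof}

\section{NCCRs for Hibi rings and gradings of network type}\label{sec_main}

We first exhibit Hasse diagrams that give gradings of network type. Suppose that an oriented graph contains a directed path $\pi'$ from $x$ to $y\neq x$. To \emph{add a bypass} is to attach another directed path $\pi$ from $x$ to $y$, all of whose edges and inner vertices are new.

\begin{lemma}\label{lem_poset}
Let $\calH=\calH(\widehat P)$ have first Betti number $r$.
\begin{enumerate}[\rm(1)]
\item If $\calH$ arises from a connected planar graph by successively adding bypasses, then the grading of $S$ is of network type.
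\item The hypothesis of {\rm(1)} holds if $r\le4$.
\item If $\calH$ can be drawn in the plane with $\hat0$ and $\hat1$ on the unbounded face, then the grading is of network type with blocks of size one. Such a drawing exists if $r\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a connected plane graph, take the counterclockwise boundaries of the bounded faces as a basis of $H_1$. An edge with the face $v$ on its left and the face $u$ on its right has weight $e_v-e_u$, where the unbounded face contributes $0$. So Example~\ref{ex_network}(b) applies. When a bypass $\pi$ is added, we adjoin the cycle $\pi-\pi'$ to the basis as a new first block. The edges of $\pi$ have the new basis vector as their weight, and each old weight acquires a first coordinate $0$ or $-1$. Thus Definition~\ref{def_network} remains satisfied.

(2) We may assume that $\calH$ is not planar. The first Betti numbers of $K_{3,3}$ and $K_5$ are $4$ and $6$. By Kuratowski's theorem, $\calH$ is a subdivision of $K_{3,3}$ with some trees attached. Only $\hat0$ and $\hat1$ can be leaves, and deleting a leaf gives again the Hasse diagram of a poset with a minimum and a maximum. The deleted edges play no role below, so we assume that $\calH$ is a subdivision of $K_{3,3}$. We call its six trivalent vertices \emph{nodes} and the nine paths joining them \emph{branches}. The direction of a branch can change only at $\hat0$ or $\hat1$.

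\smallskip
\noindent{\bf Step 1}: \emph{some directed path passes through four nodes.} Let $z$ be minimal among the vertices with at least two incoming edges. It is a node, since otherwise $z=\hat1$ and $r=1$. Following two of its incoming edges downwards, we find two directed paths from some vertex $p$ to $z$ that meet only at their ends. They form a cycle with four or six nodes. If there are six, one of the two paths contains at least four of them.

So let the nodes of the cycle be $z,y,x,y'$ in cyclic order. We may assume that $x,y,z$ lie in this order on one of the two paths. If $p=y'$ we are done. Otherwise the unique incoming edges of $y$ and $y'$ both lie on the cycle, so the third branches at $y$ and $y'$ start upwards. These branches end at a common node $b$. The sixth node $a$ is joined to $x$, $z$ and $b$.

If the branch from $z$ to $a$ is directed towards $a$, we take $x,y,z,a$. If not, then $\hat1$ is $z$ or an inner vertex of that branch. In this case the branches from $y$ and $y'$ are directed towards $b$. Hence the branch from $b$ to $a$ is directed towards $a$, and we take $x,y,b,a$.

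\smallskip
\noindent{\bf Step 2}: \emph{some branch contains a bypass.} By Step~1 there is a directed path made of three branches, say from $x$ to $a$. Its ends are joined by a fourth branch $\kappa$. We choose $\pi$ according to which of $\hat0,\hat1$ are inner vertices of $\kappa$:
\begin{itemize}
\item if neither is, then $\pi=\kappa$;
\item if only $\hat0$ is, then $\pi$ is the part of $\kappa$ from $\hat0$ to $a$;
\item if only $\hat1$ is, then $\pi$ is the part of $\kappa$ from $x$ to $\hat1$;
\item if both are, then $\pi$ is the part of $\kappa$ from $\hat0$ to $\hat1$.
\end{itemize}
In each case $\pi$ is directed, and its ends are joined by a directed path that uses no edge of $\pi$. Deleting the edges and inner vertices of $\pi$ leaves a connected graph. This graph is planar, because $K_{3,3}$ minus an edge is planar.

(3) Consider the quiver on the bounded faces that has an arrow $u\to v$ for each weight $e_v-e_u\neq0$. An oriented cycle in it would give a simple closed curve that avoids the unbounded face and is crossed by edges in one direction only. This is impossible: $\hat0$ and $\hat1$ lie outside the curve, so a maximal chain through a vertex inside it must both enter and leave. We can therefore number the bounded faces so that tails precede heads, and take each face as a block. If $r\le2$, then $\calH$ with an extra edge joining $\hat0$ and $\hat1$ has first Betti number at most $3$. It is thus planar, and we choose a face adjacent to the extra edge as the unbounded one.
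\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main_thm}
In Settings~\ref{set}, assume that the grading is of network type. Then $\calX$ has a tilting complex $T$ such that $\End_\calX(T)$ is an NCCR of $R$.

If all blocks have size one, then $\bigoplus_{\chi\in\calL}S_\chi$ gives a splitting NCCR, where
\[
\calL=\{\chi\in C\mid 0\le\chi_v<d(\{v\})\text{ for all }v\in V\}.
\]
\end{theorem}

Together with Lemma~\ref{lem_poset}, this gives the following result. Its last assertion contains Theorem~\ref{thm_Nak}.

\begin{corollary}\label{cor_Hibi}
A Gorenstein Hibi ring $\kk[P]$ has an NCCR if $\calH(\widehat P)$ arises from a connected planar graph by successively adding bypasses. This includes all cases in which $\calH(\widehat P)$ is planar or $\Cl(\kk[P])$ has rank at most four. The NCCR can be chosen to be splitting if $\calH(\widehat P)$ has a plane drawing with $\hat0$ and $\hat1$ on a common face.
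\end{corollary}

Until the end of Section~\ref{sec_vanish} we keep the assumptions of Theorem~\ref{main_thm}.

\subsection{Methods for constructing tilting complexes}

The first lemma collects standard arguments (cf.\ \cite{AI,VdB2}).

\begin{lemma}\label{key_lem1}
Let $T\in\per\calX$ be presilting. Assume that $\thick T=\per\calX$ and that $\calO$ is a direct summand of $T$. Then $T$ is tilting, and $M=\Hom(\calO,T)$ gives an NCCR $\End_R(M)\cong\End_\calX(T)$.
\end{lemma}

\begin{proof}
The complex $\RHom(T,T)$ has cohomology in degrees $\le0$. By Lemma~\ref{lem_X}(3) it is isomorphic to its derived $R$-dual, which has cohomology in degrees $\ge0$. So it is concentrated in degree zero, and $\Lambda=\End(T)$ satisfies $\operatorname{Ext}^j_R(\Lambda,R)=0$ for $j>0$. Hence $\Lambda$ is MCM, and so is its non-zero summand $M=\RHom(\calO,T)$. Over the open set of Lemma~\ref{lem_X}(2), $T$ is the vector bundle defined by $M$. The map $\Lambda\to\End_R(M)$ of reflexive modules is thus an isomorphism in codimension one, and hence an isomorphism.

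The direct image $\Delta_*\calO$ under the diagonal is coherent on $\calX\times\calX$. It comes from a finitely generated graded $S\otimes S$-module, which has a finite graded free resolution. Therefore $\Delta_*\calO\in\thick(T^\vee\boxtimes T)$. Applying $\RHom(T^\vee\boxtimes T,-)$ shows that $\Lambda$ has finite projective dimension as a bimodule. So its global dimension is finite.
\end{proof}

The second lemma is a form of silting reduction \cite[Section~3]{IY}. We prove the version that we need.

\begin{lemma}\label{key_lem2}
Let $T,E\in\per\calX$, with $T$ presilting. Suppose that there is a morphism $E\to D$ in $\mathrm D(\calX)$ with cone in $\Loc T$, such that $\RHom(T,D)=0$ and $\Hom(E,D[j])=0$ for $j>0$. Then there is $E'\in\per\calX$ such that $T\oplus E'$ is presilting and $\thick(T\oplus E')=\thick(T\oplus E)$.
\end{lemma}

\begin{proof}
The hypothesis and the category $\thick(T\oplus E)$ are unchanged if we replace $E$ by the cone of a map $T^q[-j]\to E$, or by the cocone of a map $E\to T^q[j]$. We do this repeatedly, using the finiteness in Lemma~\ref{lem_X}(3).

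Suppose that $j>0$ is maximal with $\Hom(T,E[j])\neq0$. Choose a map $T^q[-j]\to E$ whose components generate this $R$-module. Its cone $E_1$ satisfies $\Hom(T,E_1[j'])=0$ for $j'\ge j$. So we may assume that $\Hom(T,E[j])=0$ for all $j>0$.

Next suppose that $j>0$ is maximal with $\Hom(E,T[j])\ne0$. Generators of this module give a triangle $T^q[j-1]\to E_1\to E\to T^q[j]$. Then $\Hom(E_1,T[j'])=0$ for $j'\ge j$, and still $\Hom(T,E_1[j'])=0$ for $j'>0$. So we may also assume that $\Hom(E,T[j])=0$ for all $j>0$.

Now complete $E\to D$ to a triangle $K\to E\to D\to K[1]$. We have $K\in\Loc T$ and $\Hom(T,K[j])=\Hom(T,E[j])=0$ for $j>0$. Since $T$ is compact and presilting, cellular approximation writes $K$ as the homotopy colimit of a sequence $0=K_{-1}\to K_0\to K_1\to\cdots$, in which the cone of $K_{k-1}\to K_k$ is a direct sum of copies of $T[k]$. As $E$ is compact, $\Hom(E,K[j])=0$ for $j>0$. The triangle now gives $\Hom(E,E[j])=0$ for $j>0$.
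\end{proof}

\subsection{An ordering of the degrees}

In this subsection we fix a block $V_m$. We give each $c\in\ZZ^{V_m}$ the extra coordinate $c_o\coloneqq-\sum_{v\in V_m}c_v$, and we compare vectors in $\ZZ^{\widehat V_m}$. For an arrow $i$ of $Q_m$ we then have $\alpha_i\coloneqq\beta_i^{(m)}=a_i(e_{h(i)}-e_{t(i)})$. We put $\alpha_J\coloneqq\sum_{i\in J}\alpha_i$.

\begin{lemma}\label{lem_cells}
The set $\NN^{V_m}$ can be partitioned into a sequence of finite \emph{cells}, each of which is called either redundant or essential, so that the following hold. Here $L$ denotes the union of the cells that precede a given cell $B$.
\begin{enumerate}[\rm(1)]
\item There are finitely many essential cells, and each is a single point. The first cell is $\{0\}$, and it is essential.
\item If $B$ is redundant, there is $I\subset V_m$ such that $c-\alpha_J\in L$ for all $c\in B$ and all non-empty $J\subset\In(I)$.
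\item Let $B$ be essential, $I\subset V_m$ and $c\in L\cup B$. Suppose that $\psi\in\ZZ^{V_m}$ satisfies $\psi_u=c_u$ for $u\in I^c$ and $\psi_v\ge d_{I^c}(v)$ for $v\in I$. Then $\psi-\alpha_J\in L$ for all $J\subset\In(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a total order on $V_m$. We attach a word in $0$ and $1$ to each $c\in\NN^{V_m}$. Start with the set of \emph{burnt} vertices $F=\{o\}$ and with the vector $\ell=c_oe_o\in\ZZ^{\widehat V_m}$. As long as some $v\notin F$ satisfies $\ell_v<d_F(v)$, take the first such $v$ and proceed as follows:
\begin{itemize}
\item if $c_v>\ell_v$, increase $\ell_v$ by one and write $0$;
\item if $c_v=\ell_v$, add $v$ to $F$ and write $1$.
\end{itemize}
Throughout, we have $c\ge\ell$ with equality on $F$, and $\ell_v\le d_F(v)$ for $v\notin F$. In particular the procedure stops. At each moment the pair $(F,\ell)$ is determined by $c_o$ and the letters written so far.

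A cell consists of all $c$ with a given value of $c_o$ and a given word. We order the cells by decreasing $c_o$, and for equal $c_o$ by the lexicographic order of their words. A cell is \emph{essential} if all vertices are burnt at the end. In that case $c=\ell$ at the end, and $c_v<d_{\widehat V_m}(v)$ for all $v\in V_m$. For $c=0$ all vertices get burnt, since they can all be reached from $o$. This proves (1).

Fix a cell $B$. Let $v_0=o,v_1,\dots,v_p$ be its burnt vertices, in the order of burning, and put $F_k=\{v_0,\dots,v_{k-1}\}$ for $0\le k\le p+1$. Let $\ell^0$ and $\ell^{p+1}$ be the initial and the final value of $\ell$. For $1\le k\le p$, let $\ell^k$ be its value when $v_k$ is burnt. Then $\ell^0\le\dots\le\ell^{p+1}$, and
\begin{equation}\label{eq_ell}
\ell^k_v\le d_{F_k}(v)\quad(v\in V_m{\setminus}F_k),\qquad \ell^k_{v_k}<d_{F_k}(v_k)\quad(1\le k\le p).
\end{equation}
We claim that
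\begin{equation}\label{eq_L}
L=\{c\in\ZZ^{V_m}\mid c\ge\ell^k+e_{v_k}\text{ for some }0\le k\le p\}.
\end{equation}
Let $c\in L$. Either $c_o>\ell^0_o$, or the word of $c$ first differs from that of $B$ at a step where $B$ burns some $v_k$ and $c$ writes $0$. In both cases $c$ lies in the right-hand side. Conversely, let $c\ge\ell^k+e_{v_k}$. Then $c\in\NN^{V_m}$, and we may assume that $c_o=\ell^0_o$, so that $k\ge1$. As long as the two runs agree and $v_k$ is not yet burnt, $c$ writes $0$ whenever $B$ does. It also writes $0$ at the step where $B$ burns $v_k$. So the word of $c$ is the smaller one, and \eqref{eq_L} follows.

Now let $0\le k\le p+1$ and $I\subset V_m{\setminus}F_k$. Let $\psi\in\ZZ^{V_m}$ satisfy $\psi_u\ge\ell^k_u$ on $I^c$ and $\psi_v\ge d_{I^c}(v)$ on $I$. For $J\subset\In(I)$, the vector $\psi'=\psi-\alpha_J$ has the following properties.
\begin{enumerate}[\rm(i)]
\item If no arrow of $J$ has its tail in $F_k$, then $\psi'_u\ge\psi_u$ on $I^c$ and $\psi'_v\ge d_{F_k}(v)$ on $I$. In particular $\psi'\ge\ell^k$.
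\item If some arrow of $J$ has its tail in $F_k$, then $\psi'\in L$.
\end{enumerate}
Property (i) follows from $F_k\subset I^c$ and \eqref{eq_ell}. For (ii), let $j<k$ be minimal such that $v_j$ is the tail of an arrow of $J$. Applying (i) with $j$ in place of $k$ gives $\psi'\ge\ell^j$. Moreover $\psi'_{v_j}>\psi_{v_j}\ge\ell^j_{v_j}$, so $\psi'\in L$ by \eqref{eq_L}.

If $B$ is redundant, put $I=V_m{\setminus}F_{p+1}$. The procedure has stopped, so $\ell^{p+1}_v=d_{I^c}(v)$ on $I$. Hence (ii), with $k=p+1$ and $\psi=c$, gives (2).

In the situation of (3), let $j\ge1$ be minimal with $v_j\in I$. By \eqref{eq_L}, either $c\ge\ell^k+e_{v_k}$ for some $k<j$, or $c\ge\ell^j$. In the latter case we put $k=j$. In both cases (i) and (ii) apply to $k$, $I$ and $\psi$. By \eqref{eq_L}, it remains to see that $\psi'_{v_k}>\ell^k_{v_k}$ in case (i). If $k<j$, then $\psi'_{v_k}\ge c_{v_k}>\ell^k_{v_k}$. If $k=j$, then $\psi'_{v_k}\ge d_{F_k}(v_k)>\ell^k_{v_k}$ by \eqref{eq_ell}.
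\end{proof}

\subsection{The proof of the main theorem}\label{subsec_proof}

A \emph{cell of $C^+$} is a non-empty set of the form
\[
B=\{\chi\in C^+\mid\chi^{(m)}\in B_m\text{ for all }m\},
\]
where each $B_m$ is a cell of $\NN^{V_m}$. It is a finite set. We call it \emph{essential} if every $B_m$ is essential. We compare two cells at the largest $m$ for which their factors differ, and this is a well-ordering. If $L_m$ is the union of the cells preceding $B_m$, then the union of the cells preceding $B$ is
\begin{equation}\label{eq_bigL}
L=\bigcup_{m=1}^s\{\chi\in C^+\mid\chi^{(m)}\in L_m,\text{ and }\chi^{(m')}\in B_{m'}\text{ for all }m'>m\}.
\end{equation}

For an essential cell $B$ we construct a complex of graded free $S$-modules, possibly of infinite rank,
\begin{equation}\label{eq_N}
N=(\cdots\to N^{-2}\to N^{-1}\to N^0),\qquad N^0=\bigoplus_{\chi\in B}S(-\chi).
\end{equation}
Given the complex up to $N^{-j}$, choose homogeneous cycles of $N^{-j}$ that span the cycles in all degrees $\chi\in L$, and let $N^{-j-1}$ be free on them. We give the generators of $N^0$ multidegree $0\in\NN^n$, and we choose all cycles to be homogeneous for the $\NN^n$-grading of $S$ as well. Thus $N$ is graded by $C\times\NN^n$. For $j>0$ the generators of $N^{-j}$ have degrees in $L$, and $N_\chi$ is acyclic for every $\chi\in L$.

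\begin{proof}[The proof of Theorem~\ref{main_thm}]
For $B\subset C^+$ we write $\langle B\rangle$ for the thick subcategory generated by the $\calO(-\chi)$ with $\chi\in B$.

Let $B$ be a cell with a redundant factor $B_m$, and let $\chi\in B$. Choose $I$ as in Lemma~\ref{lem_cells}(2). The Koszul complex on $x_{\In(I)}$ is exact on $\calX$. After a twist, its terms are the line bundles $\calO(-\chi+\beta_J)$, one for each $J\subset\In(I)$. For $J\neq\emptyset$ we have $\chi-\beta_J\in L$, by Lemma~\ref{lem_cells}(2), $(\mathrm N_m)$ and \eqref{eq_bigL}. Hence $\calO(-\chi)\in\langle L\rangle$.

Let $B^1<\dots<B^q$ be the essential cells. By induction along the well-ordering, the cells preceding $B^k$ generate $\langle B^1\cup\dots\cup B^{k-1}\rangle$. Likewise $\langle B^1\cup\dots\cup B^q\rangle=\langle C^+\rangle$, which is $\per\calX$ by Lemma~\ref{lem_X}(1).

Starting from $T_0=0$, we construct presilting objects $T_k$ with $\thick T_k=\langle B^1\cup\dots\cup B^k\rangle$. Let $N$ be the complex \eqref{eq_N} for $B=B^k$, and put $E=\widetilde{N^0}$ and $D=\widetilde N$. The cone of $E\to D$ lies in $\Loc T_{k-1}$. By Proposition~\ref{prop_vanish} below and \eqref{eq_loc},
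\[
\RHom_\calX(\calO(-\chi),D)\cong N_\chi\qquad\text{for all }\chi\in C^+.
\]
This complex is acyclic for $\chi\in L$, and it never has cohomology in positive degrees. So Lemma~\ref{key_lem2} applies and yields $T_k=T_{k-1}\oplus E'$. For $k=1$ we have $D=E$ and can take $E'=E$, which has $\calO$ as a summand. Lemma~\ref{key_lem1}, applied to $T=T_q$, proves the first assertion.

If all blocks have size one, the union of the essential cells is $\calL$. Then $\bigoplus_{\chi\in\calL}\calO(-\chi)$ generates $\per\calX$, and so does its dual $T$. By Corollary~\ref{cor_line} below, $T$ is presilting and $\Hom(\calO,T)=\bigoplus_{\chi\in\calL}S_\chi$. We conclude again by Lemma~\ref{key_lem1}.
\end{proof}

\section{Local cohomology along the unstable locus}\label{sec_vanish}

It remains to prove the two vanishing statements used above.

\subsection{A stratification}

Let $\check C_I$ be the extended \v Cech complex of $S$ on $x_{\In(I)}$, which computes local cohomology along $\mathrm V(x_{\In(I)})$. We call a monomial \emph{$m$-positive} if it involves only arrows of $Q_1,\dots,Q_{m-1}$ and its degree is positive on $V_1\cup\dots\cup V_{m-1}$. The other coordinates of its degree are then zero. For $m=1$ the only such monomial is $1$.

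\begin{lemma}\label{lem_strata}
Let $N$ be a complex of graded $S$-modules. Then $\RG_Z(N)$ is a finite iterated extension of cohomological shifts of complexes
\[
\check C_I\otimes_SN[(gf)^{-1}].
\]
Here $I\subset V_m$ for some $m$, the monomial $g$ is $m$-positive, and $f$ is a monomial in the variables $x_i$ with $\beta_i|_I=0$.
\end{lemma}

\begin{proof}
List the sets $I$ as $I_1,I_2,\dots$, first by increasing index of the block and then by decreasing cardinality. Put $Z_k=\bigcup_{j\le k}\mathrm V(x_{\In(I_j)})$, and let $I=I_k\subset V_m$. A point lies in $Z_k{\setminus}Z_{k-1}$ if and only if all vertices of $Q_1,\dots,Q_{m-1}$ are reachable and $I$ is the set of unreachable vertices of $Q_m$.

Hence $Z_k{\setminus}Z_{k-1}=\mathrm V(x_{\In(I)})\cap U'$, where $U'$ is a finite union of open sets $\{gf\neq0\}$. Here the support of $g$ is a union of arborescences of $Q_1,\dots,Q_{m-1}$, and the support of $f$ is an arborescence of the full subquiver of $Q_m$ on $I^c$. By \eqref{eq_positive} we can choose $g$ to be $m$-positive. All variables in $g$ and $f$ satisfy $\beta_i|_I=0$.

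By excision, the cone of $\RG_{Z_{k-1}}(N)\to\RG_{Z_k}(N)$ is $\RG(U',\check C_I\otimes N)$. Computing it with the above cover of $U'$ proves the lemma.
\end{proof}

The complex $\check C_I$ has a single non-zero cohomology module $H_I$. A basis of $H_I$ is given by the Laurent monomials whose exponents are negative on $\In(I)$ and non-negative elsewhere.

\begin{corollary}\label{cor_line}
If $\chi(I)>-d(I)$ for all $I$, then $\RHom_\calX(\calO,\calO(\chi))\cong S_\chi$.
\end{corollary}

\begin{proof}
We have $\beta_i(I)=a_i$ for $i\in\In(I)$ and $\beta_i(I)\le0$ for all other $i$, with $\beta_i(I)=0$ for the variables in $gf$. So each monomial of $H_I[(gf)^{-1}]$ has a degree $\psi$ with $\psi(I)\le-d(I)$. Now apply Lemma~\ref{lem_strata} and \eqref{eq_loc} to $N=S$.
\end{proof}

\subsection{Vanishing for essential cells}

\begin{proposition}\label{prop_vanish}
Let $B$ be an essential cell of $C^+$, and let $N$ be the complex \eqref{eq_N}. Then $\RG_Z(N)_\chi$ is acyclic for every $\chi\in C^+$.
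\end{proposition}

\begin{proof}
Fix $I\subset V_m$ and an $m$-positive monomial $g$. By Definition~\ref{def_network}, the set $\{1,\dots,n\}$ is the disjoint union of $\In(I)$ and the following three sets:
\begin{align*}
W^{\rm int}&=\{\text{arrows of $Q_m$ with both ends in $I$}\},\\
W^-&=\{i\mid\beta_i|_I\le0\text{ and }\beta_i|_I\neq0\},\\
W^0&=\{i\mid\beta_i|_I=0\}.
\end{align*}
The variables of $g$ belong to $W^0$. We put
\[
N'\coloneqq N[g^{-1}]\otimes_SS/(x_{\In(I)}),\qquad N''\coloneqq N'\otimes_SS/(x_{W^-}).
\]
We call $\psi\in C$ \emph{high} if $\psi_v\ge d_{I^c}(v)$ for all $v\in I$.

\smallskip
\noindent{\bf Step 1}: \emph{$N'_\psi$ is acyclic if $\psi$ is high and of the form}
\begin{equation}\label{eq_form}
\psi=\chi+\sum_{i\in W^{\rm int}}k_i\beta_i\qquad(\chi\in L\cup B,\ k_i\in\NN).
\end{equation}
The complex $N'$ is quasi-isomorphic to the tensor product of $N[g^{-1}]$ with the Koszul complex on $x_{\In(I)}$. So it suffices to show that $N[g^{-1}]_{\psi'}$ is acyclic for $\psi'=\psi-\beta_J$ and all $J\subset\In(I)$. This complex is the direct limit of the $N_{\psi'+k\deg g}$. It therefore suffices to show that $\psi'+k\deg g\in L$ for $k\gg0$.

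The coordinates of $\psi'+k\deg g$ in the blocks before $V_m$ are positive for $k\gg0$. In the blocks after $V_m$ they equal those of $\chi$. The component in $V_m$ is $\psi^{(m)}-\alpha_J$. Now $\psi^{(m)}$ agrees with $\chi^{(m)}$ on $I^c$, including at the root, and $\psi$ is high. So this component lies in $\NN^{V_m}$, and $\psi'+k\deg g\in C^+$.

We now use \eqref{eq_bigL}. If $\chi^{(m')}\notin B_{m'}$ for some $m'>m$, then $\chi^{(m')}\in L_{m'}$ for the largest such $m'$, and hence $\psi'+k\deg g\in L$. Otherwise $\chi^{(m)}\in L_m\cup B_m$. Then $\psi^{(m)}-\alpha_J\in L_m$ by Lemma~\ref{lem_cells}(3), and again $\psi'+k\deg g\in L$.

\smallskip
\noindent{\bf Step 2}: \emph{$N'_\psi$ is acyclic for every high $\psi$.}
The total degree $w$ in the variables $x_{W^-}$ defines an additional $\NN$-grading on $N'$ and $N''$. We prove by induction on $w$ that $N'_{\psi,w}$ is acyclic for all high $\psi$.

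The complex $N''$ is quasi-isomorphic to the tensor product of $N'$ with the Koszul complex on $x_{W^-}$. In degree $(\psi,w)$, this tensor product is filtered by shifts of the complexes $N'_{\psi-\beta_J,\,w-|J|}$ with $J\subset W^-$. If $\psi$ is high, then so is $\psi-\beta_J$. By induction the pieces with $J\neq\emptyset$ are acyclic. Thus
\begin{equation}\label{eq_qis}
N'_{\psi,w}\to N''_{\psi,w}\quad\text{is a quasi-isomorphism for every high }\psi .
\end{equation}

Consider $K=\bigoplus_{\psi\text{ high}}N''_{\psi,w}$. This is a complex of graded modules over $\kk[x_{W^0}][g^{-1}]$, because that ring changes neither $w$ nor the coordinates in $I$. Its terms are free. A basis consists of those products of a generator of $N$ with a monomial in $x_{W^{\rm int}}$ that lie in $K$. The degrees of these basis elements are high and of the form \eqref{eq_form}. By Step~1 and \eqref{eq_qis}, $K$ is therefore acyclic in every degree in which one of its terms has a basis element.

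This forces $K$ to be contractible. Indeed, $K$ is bounded above, so we can define graded maps $\sigma^j\colon K^j\to K^{j-1}$ with $\partial\sigma^j+\sigma^{j+1}\partial=\mathrm{id}$ by descending induction on $j$. For a basis element $b\in K^j$, the element $b-\sigma^{j+1}\partial b$ is a cycle of the same degree as $b$. It is thus a boundary, and we let $\sigma^j(b)$ be a homogeneous preimage. Hence $K$ is acyclic, and \eqref{eq_qis} completes the induction.

\smallskip
\noindent{\bf Step 3}: \emph{conclusion.}
The order of poles gives an exhaustive increasing filtration of $H_I$. Its quotients are direct sums of modules $(S/(x_{\In(I)}))(\eta)$, where $\eta=\sum_{i\in\In(I)}k_i\beta_i$ with all $k_i\ge1$. If $\chi|_I\ge0$, then $\chi+\eta$ is high. Since $N[g^{-1}]$ is a bounded above complex of flat modules, Step~2 shows that $(\check C_I\otimes N[g^{-1}])_\chi$ is acyclic whenever $\chi|_I\ge0$.

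Let $f$ be a monomial in $x_{W^0}$. Adding $\deg f$ to $\chi$ does not change $\chi|_I$, so the same acyclicity holds after inverting $f$. The proposition now follows from Lemma~\ref{lem_strata}.
\end{proof}

\section{Hibi rings without splitting NCCRs}\label{sec_nosplit}

Let $\widehat P_3$ be the poset in Figure~\ref{fig}. Its cover relations are
\[
\hat0\prec u\prec q_j\prec q_j'\prec w_j\prec\hat1,\qquad \hat0\prec p\prec p'\prec v\prec w_j\qquad(j=1,2).
\]
For $r>3$, we obtain $\widehat P_r$ from $\widehat P_3$ by adding $r-3$ bypasses of length five from $\hat0$ to $\hat1$. All maximal chains of $\widehat P_r$ have length five. The Hasse diagram of $\widehat P_3$ has $12$ vertices and $14$ edges. So $\kk[P_r]$ is Gorenstein, with class group $\ZZ^r$.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1,yscale=0.8,every node/.style={inner sep=2pt}]
\node (b) at (0,0) {$\hat0$};
\node (u) at (-1.5,1) {$u$};
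\node (p) at (1.5,1) {$p$};
\node (pp) at (1.5,2) {$p'$};
\node (v) at (1.5,3) {$v$};
\node (q1) at (-2.3,2) {$q_1$};
\node (qq1) at (-2.3,3) {$q_1'$};
\node (q2) at (-0.7,2) {$q_2$};
\node (qq2) at (-0.7,3) {$q_2'$};
\node (w1) at (-1.5,4.2) {$w_1$};
\node (w2) at (1.5,4.2) {$w_2$};
\node (t) at (0,5.2) {$\hat1$};
\draw (b)--(u)--(q1)--(qq1)--(w1)--(t);
\draw (u)--(q2)--(qq2)--(w2)--(t);
\draw (b)--(p)--(pp)--(v)--(w1);
\draw (v)--(w2);
\end{tikzpicture}
\caption{The Hasse diagram $\calH(\widehat P_3)$}\label{fig}
\end{figure}

The weights \eqref{eq_weights} below are modelled on the example of \v Spenko and Van den Bergh \cite{SV2}, with each weight $3\gamma$ replaced by three copies of $\gamma$. Step~1 of the proof is an instance of the descent to faces in \cite[Theorem~3.1]{MS2}. Step~3 uses the indecomposability argument of \cite{BKR}.

\begin{theorem}\label{thm_nosplit}
For every $r\ge3$, the Hibi ring $R=\kk[P_r]$ has an NCCR but no splitting NCCR.
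\end{theorem}

\begin{proof}
The graph $\calH(\widehat P_3)$ is planar, since its first Betti number is $3$. So $R$ has an NCCR by Corollary~\ref{cor_Hibi}. Suppose that it has a splitting one. Then there is a finite non-empty set $\calL\subset C$ such that $\Lambda=\bigoplus_{\chi,\chi'\in\calL}S_{\chi'-\chi}$ is MCM and has finite global dimension.

We use the following observation twice. Let the grading group $C$ be free, and let $f\in S_0$ be a monomial with support $J$. Grade $S'=\kk[x_i\mid i\notin J]$ by $C'=C/\langle\beta_j\mid j\in J\rangle$. Write $\ZZ^J=H\oplus H'$, where $H$ is the kernel of the degree map. Setting the Laurent monomials from $H'$ equal to $1$ defines a ring homomorphism $S[f^{-1}]\to S'\otimes\kk[H]$, which restricts to isomorphisms
\begin{equation}\label{eq_face}
S[f^{-1}]_\chi\cong S'_{\bar\chi}\otimes\kk[H]\qquad(\chi\in C).
\end{equation}

\smallskip
\noindent{\bf Step 1}: \emph{reduction to rank two.}
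Let $\Theta$ be the graph $\calH(\widehat P_3)$ with $\hat1$ deleted. Consider the function on $\widehat P_r$ that is zero on $\Theta$ and equals the height elsewhere. Its coboundary defines a monomial $f\in R$ whose support is the set of edges outside $\Theta$. So $C'=H^1(\Theta,\ZZ)$.

The graph $\Theta$ consists of three paths $\pi_1,\pi_2,\pi_3$ from $u$ to $v$, passing through $w_1$, $w_2$ and $\hat0$ respectively. Each of them traverses three edges upwards and one downwards. In the basis $\pi_1-\pi_2$, $\pi_2-\pi_3$, the weights of $S'$ are as follows.
\begin{equation}\label{eq_weights}
\begin{array}{c||c|c|c|c|c|c}
\text{weight}&(1,0)&(-1,1)&(0,-1)&(-1,0)&(1,-1)&(0,1)\\ \hline
\text{multiplicity}&3&3&3&1&1&1
\end{array}
\end{equation}
Let $\calL'\subset\ZZ^2$ be the image of $\calL$, and put $\Lambda'=\bigoplus_{\chi,\chi'\in\calL'}S'_{\chi'-\chi}$. By \eqref{eq_face}, $\Lambda[f^{-1}]$ is Morita equivalent to a Laurent polynomial ring over $\Lambda'$. Hence $\Lambda'$ has finite global dimension. By \eqref{eq_face} again, it is MCM over $R'=S'_0$.

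\smallskip
\noindent{\bf Step 2}: \emph{$|\calL'|\le12$.}
Let $\lambda(\chi)$ be one of $\chi_1$, $\chi_2$ and $\chi_1+\chi_2$. The four variables with weights in $\ker\lambda$ form the support of a monomial in $R'$. Apply \eqref{eq_face} to this monomial. It shows that if $S'_\chi$ is MCM, then so is the part of degree $a=\lambda(\chi)$ of a polynomial ring with four variables of weight $1$ and four of weight $-1$.

The latter module is $\bigoplus_jH^0(\PP^3\times\PP^3,\calO(a+j,j))$. If $|a|\ge4$, then $H^3(\calO(a+j,j))\neq0$ for some $j$, so it is not MCM. Therefore each of $\chi_1$, $\chi_2$ and $\chi_1+\chi_2$ varies by at most $3$ on $\calL'$. After a translation, $\calL'$ lies on four consecutive antidiagonals of $\{0,1,2,3\}^2$. The antidiagonals have $1,2,3,4,3,2,1$ points, so $|\calL'|\le12$.

\smallskip
\noindent{\bf Step 3}: \emph{$\calL'$ generates the Grothendieck group.}
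The grading \eqref{eq_weights} is of network type with the single block $\{1,2\}$, and $d(I)=4$ for all three sets $I$. Let $\calX'$ be the associated stack, and put $T=\bigoplus_{\chi\in\calL'}\calO(\chi)$. By Step~2 and Corollary~\ref{cor_line}, $\RHom(T,T)=\Lambda'$.

Let $E=\calO(\psi)$ with $\psi\in\ZZ^2$. The total degree in the variables makes $\Lambda'$ an $\NN$-graded noetherian algebra with degree zero part $\kk^{\calL'}$. The cohomology modules of $\RHom(T,E)$ are finitely generated graded $\Lambda'$-modules. So they have finite resolutions by finite sums of the modules $\Hom(T,\calO(\chi))$ with $\chi\in\calL'$. Hence $K=\RHom(T,E)\otimes^{\mathrm L}_{\Lambda'}T$ lies in $\thick T$, and its class in $K_0(\calX')$ is a combination of the $[\calO(\chi)]$ with $\chi\in\calL'$.

The cone $D$ of the evaluation map $K\to E$ satisfies $\RHom(T,D)=0$. By Lemma~\ref{lem_X}(3) we also have $\RHom(D,T)=0$, so $E\cong K\oplus D$. Now $E$ is indecomposable, and $K\neq0$ because $\Hom(T,E)\neq0$. Thus $E\cong K$. The classes $[\calO(\psi)]$ generate $K_0(\calX')$, so this group has rank at most $12$.

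\smallskip
\noindent{\bf Step 4}: \emph{the rank is at least $13$.}
By the localization sequence, $K_0(\calX')$ is the quotient of the Grothendieck group $\ZZ[t_1^{\pm1},t_2^{\pm1}]$ of finitely generated graded $S'$-modules by the classes of the modules supported on $Z$. Such a module is filtered by graded modules over the polynomial rings $S'/(x_{\In(I)})$. So the relations form the ideal generated by the classes of these three rings, which are
\[
(1-t_1)^3(1-t_1t_2^{-1}),\qquad(1-t_2)(1-t_1^{-1}t_2)^3,\qquad(1-t_1)^3(1-t_2).
\]
Putting $\xi=1-t_1$ and $\eta=1-t_2$, we obtain
\[
K_0(\calX')\otimes\QQ\cong\QQ[\xi,\eta]/(\xi^4,\ \xi^3\eta,\ \eta(\xi-\eta)^3).
\]
In degrees $0,\dots,4$ this algebra has dimensions $1,2,3,4,2$. The first two generators of the ideal have a linear syzygy, so the ideal has dimension at most $5$ in degree $5$. The algebra is therefore non-zero in degree $5$, and its total dimension is at least $13$. This contradicts Step~3.
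\end{proof}

\end{document}
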